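\documentclass[12pt,twoside]{article}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{defi}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{obs}[thm]{Observation}

\newcommand{\ex}{{\rm ex}}
\newcommand{\df}{{\rm def}}
\newcommand{\cost}{{\rm cost}}
\newcommand{\err}{{\rm err}}
\newcommand{\AAA}{{\mathbf A}}
\newcommand{\BB}{{\mathbf B}}
\newcommand{\CC}{{\mathbf C}}
\newcommand{\DD}{{\mathbf D}}
\newcommand{\FF}{{\mathcal F}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\PP}{{\mathcal P}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{\huge Triple systems with only loose triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
{\small
Three triples can form a triangle in four different ways. Frankl, F\"uredi, Goorevitch, Holzman and Simonyi studied the extremal problems obtained by forbidding some of these configurations, and solved all of their new cases exactly for large $n$, with one exception. In that case only the loose triangle is allowed, and they showed that the maximum number of triples on $n$ vertices is $\frac14n^2-o(n^2)$. We prove that it is
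$\frac14n^2-\frac13n^{3/2}+\frac{43}{120}n+o(n)$,
and we describe the approximate structure of the extremal systems.}
\end{abstract}

\section{Introduction}

\subsection{Notations}

A {\em triple system} $\FF$ is a family of $3$-element subsets of a vertex set, which is usually $[n]:=\{1,\dots,n\}$. We write $xy$ and $xyz$ for pairs and triples, and identify a graph with its edge set. A pair is {\em uncovered} if no member of $\FF$ contains it, and it is an {\em own pair} of $F\in\FF$ if $F$ is the only member containing it. For a real number $a$ we put $a^+:=\max\{a,0\}$.

\subsection{Triangles in triple systems}

Three distinct triples form a {\em triangle} if they contain the pairs $xy$, $yz$ and $zx$, respectively, for some distinct vertices $x,y,z$. Up to isomorphism the possibilities are
\begin{align*}
\AAA&=\{124,135,236\}, & \BB&=\{125,134,234\},\\
\CC&=\{124,134,234\}, & \DD&=\{123,134,235\}.
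\end{align*}
The first one is called the {\em loose} triangle. Let $\ex(n,X_1\dots X_k)$ be the largest size of a triple system on $n$ vertices containing none of $X_1,\dots,X_k$.

Frankl, F\"uredi, Goorevitch, Holzman and Simonyi~\cite{FFGHS} considered all fifteen functions of this kind. Nine of them were new, and eight of these they determined exactly, at least for large $n$. The ninth is $\ex(n,\BB\CC\DD)$, for which they found the leading term $\frac14n^2$. We find the next two terms.

\begin{thm}\label{thm:main}
$$\ex(n,\BB\CC\DD)=\frac14n^2-\frac13n^{3/2}+\frac{43}{120}\,n+o(n).$$
\end{thm}

The extremal systems turn out to be far from regular. Their vertices are essentially ordered, and they fall into blocks whose sizes grow along the order.

\begin{thm}\label{thm:structure}
Let $\eta>0$ and $n\ge n_0(\eta)$. Let $\FF$ be a $\BB\CC\DD$-free triple system on $n$ vertices with $|\FF|\ge\frac14n^2-\frac13n^{3/2}$. Then one can label the vertices by $1,\dots,n$ and find a family $\PP$ of disjoint vertex sets such that
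\begin{itemize}
\item[{\rm (a)}] all pairs inside the members of $\PP$ are uncovered,
\item[{\rm (b)}] all but $\eta n$ vertices $i$ lie in a set $B\in\PP$ with $\bigl||B|-\sqrt i\,\bigr|\le\eta\sqrt n$,
\item[{\rm (c)}] in all but $\eta n^2$ triples the two pairs containing the largest vertex are own pairs.
\end{itemize}
\end{thm}

We do not determine the exact value of $\ex(n,\BB\CC\DD)$; this remains open. The lower bound in Theorem~\ref{thm:main} is proved in Section~\ref{sec:lower}, the upper bound and Theorem~\ref{thm:structure} in Section~\ref{sec:upper}.

\section{Earlier results}

If all four triangles are forbidden, then $\ex(n,\AAA\BB\CC\DD)=\lfloor\frac18n^2\rfloor$ by a theorem of Gy\H{o}ri~\cite{Gy}. The extremal construction, attributed in~\cite{FFGHS} to Gy\'arf\'as, takes a matching and extends each of its edges to a triple by every unmatched vertex.

If only two of $\BB,\CC,\DD$ are forbidden, then the answer is also known. Bollob\'as~\cite{Bo} proved that the balanced complete $3$-partite system is the largest $\BB\CC$-free one. The bound $\ex(n,\DD)\le\frac13n(n-1)$ goes back to Frankl and F\"uredi~\cite{FF}, and $\ex(n,\BB\DD)=\frac13n^2-O(n)$ is computed exactly for large $n$ in~\cite{FFGHS}. The same paper shows that $\ex(n,\CC\DD)=\lfloor\frac14(n-1)^2\rfloor$, with extremal systems built from tournaments, and deduces the upper bound in
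\begin{equation}\label{eq:old}
\frac14n^2-o(n^2)\le\ex(n,\BB\CC\DD)\le\lfloor\frac14(n-1)^2\rfloor .
\end{equation}
For the lower bound they pack copies of a fixed Gy\'arf\'as system by means of Wilson's decomposition theorem~\cite{Wi}. We are not aware of any earlier improvement of either side of~\eqref{eq:old}.

Our construction is assembled from Gy\'arf\'as systems too. Their sizes vary, however, and they are arranged in a linear order, somewhat as in the transitive tournament construction of~\cite{FFGHS}. The only substantial outside result we need is Edmonds' description of the perfect matching polytope.

\section{Bases, tips and the deficiency}

As noted in~\cite{FFGHS}, a triple system avoids $\CC$ and $\DD$ exactly when each of its triples has at least two own pairs. Furthermore, a triple containing $zz'$ completes the triples $xyz$ and $xyz'$ to a $\BB$ or a $\CC$, and every $\BB$ arises in this way. This gives the following description.

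\begin{obs}\label{obs:base}
A triple system is $\BB\CC\DD$-free if and only if each triple can be split into a pair, its {\em base}, and a vertex, its {\em tip}, so that
\begin{itemize}
\item[{\rm (i)}] the two pairs containing the tip are own pairs, and
\item[{\rm (ii)}] the tips of any two triples with the same base form an uncovered pair.
\end{itemize}
\end{obs}

Fix such a splitting. For a triple with base $xy$ and tip $z$ we call the pairs $xz$ and $yz$ {\em arcs}, and direct them towards $z$. (The same orientation is used for a different problem by Cui, Gy\H{o}ri, Zhang and Zhu~\cite{CGZZ}.) Let $S$ be the graph of bases and $U$ the graph of uncovered pairs. The arcs, $S$ and $U$ partition the set of all pairs, and there are $2|\FF|$ arcs. So the {\em deficiency} of $\FF$ satisfies
$$\df(\FF):=\binom n2-2|\FF|=|S|+|U|.$$
Theorem~\ref{thm:main} is equivalent to saying that the smallest possible deficiency is
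\begin{equation}\label{eq:goal}
\frac23n^{3/2}-\Bigl(\frac34+\frac7{15}\Bigr)n+o(n).
\end{equation}

Here is the idea behind the first term. Suppose that the vertex $i$ receives arcs from almost all smaller vertices, and lies in a set of $k$ vertices which are tips of the same bases. Its share in $|U|$ is about $k/2$ and its share in $|S|$ is about $i/(2k)$. The sum is smallest for $k=\sqrt i$, and $\sum\sqrt i\sim\frac23n^{3/2}$. The constant $\frac7{15}$ will measure how much can be saved by placing the bases well. It comes from the functions
$$\varphi(r):=\Bigl(\min\Bigl\{\frac r2,\,r-\frac12\Bigr\}\Bigr)^+,\qquad f(t):=\bigl(\min\{2-2t,\,4-5t\}\bigr)^+ .$$
For $0<t\le1$ we have $f(t)=2t\,\varphi\bigl(2(1-t)/t\bigr)$, and
\begin{equation}\label{eq:int}
\int_0^1f(t)\,dt=\int_0^{2/3}(2-2t)\,dt+\int_{2/3}^{4/5}(4-5t)\,dt=\frac89+\frac2{45}=\frac{14}{15}.
\end{equation}

\section{Excluding $\BB$, $\CC$ and $\DD$: the lower bound}\label{sec:lower}

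\subsection{A construction based on layers}\label{ss:stack}

\begin{defi}
A $(q,k,M)$-{\em layer} consists of $qk$ vertices partitioned into $q$ {\em rows} of size $k$, a triple system $\HH$ on them with bases and tips satisfying {\rm (i)}, and $M$ pairwise edge-disjoint perfect matchings of the $qk$ vertices, such that
\begin{itemize}
\item[--] triples with the same base have their tips in the same row,
\item[--] no triple has two vertices in a row, and
\item[--] each edge of the matchings joins different rows and is uncovered by $\HH$.
\end{itemize}
The {\em cost} of the layer is the number of pairs joining different rows which are neither arcs of $\HH$ nor edges of the matchings.
\end{defi}

Take vertex-disjoint $(q_j,k_j,M_j)$-layers for $j=1,\dots,J$, where $M_j=q_1+\dots+q_{j-1}$. Assign the matchings of the $j$th layer bijectively to the rows of the earlier layers. Whenever the matching containing $xy$ is assigned to the row $B$, add the triples $xyz$, $z\in B$, with base $xy$. Together with the triples inside the layers they form the {\em stack} $\FF$ of these layers.

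Every pair joining two layers lies in exactly one triple and is an arc of it. By Observation~\ref{obs:base} the stack is $\BB\CC\DD$-free, and
\begin{equation}\label{eq:stack}
\df(\FF)=\sum_{j=1}^J\left(q_j\binom{k_j}2+\frac12M_jq_jk_j+\cost_j\right).
\end{equation}
So our task is to find cheap layers with a prescribed number of matchings.

\subsection{Patterns and their lifts}

Let $K=K(q,v)$ be the complete $q$-partite graph with classes $V_1,\dots,V_q$ of size $v$. A {\em weighting} is a real function $w$ on its edges, and the {\em degree} $\deg_w(P)$ of a vertex $P$ is the total weight of the edges at $P$.

A {\em fan} $(PP',Z)$ consists of an edge $PP'$ of $K$, its base, and a non-empty subset $Z$ of a class containing neither $P$ nor $P'$. The paths $PQP'$, $Q\in Z$, are its {\em cherries}. A {\em pattern} is a set of fans whose cherries are pairwise edge-disjoint. There is no restriction on the bases: they may coincide with each other or with edges of cherries. Let $I(e)$ be the number of fans with base $e$. An edge lying in no cherry is called {\em free}.

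The next lemma turns patterns into layers by the classical method of differences.

\begin{lem}\label{lem:lift}
Consider a pattern on $K(q,v)$, a positive integer $p$ and an integer weighting $m$. Suppose that $m(e)=p$ for every free edge $e$, and that
$$I(e)+I(e')\le m(e)=m(e')\le p$$
for the two edges $e,e'$ of every cherry. Suppose also that $K$ has $M$ perfect matchings, not necessarily distinct, which use each edge $e$ at most $m(e)-I(e)$ times. Then there is a $(q,vp,M)$-layer of cost
$p\left(\sum_em(e)-\frac12Mqv\right)$.
\end{lem}

\begin{proof}
The rows are the sets $V_a\times\ZZ_p$. The $p^2$ pairs lying over an edge $PQ$ split into $p$ {\em strands} $\{(P,x)(Q,x+d):x\in\ZZ_p\}$, $d\in\ZZ_p$. For each fan reserve a strand over its base, using different strands for different fans.

Let $PQP'$ be a cherry whose fan has the strand $\{(P,x)(P',x+a):x\in\ZZ_p\}$. For $d\in\ZZ_p$ call the $p$ triples
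$$\{(P,x),(P',x+a),(Q,x+d)\},\qquad x\in\ZZ_p,$$
a {\em bundle}, with the vertices over $Q$ as tips. The arcs of a bundle form one strand over $PQ$ and one over $P'Q$, and each strand over these two edges occurs for exactly one $d$. So the arcs of at most $I(PQ)+I(P'Q)$ bundles include a reserved strand. Discard exactly $m(PQ)$ bundles, including those. Do this for all cherries, and let $\HH$ consist of the remaining bundles.

The arcs of $\HH$ are own pairs, and triples with the same base come from the same fan. Over each edge $e$ exactly $m(e)$ strands contain no arcs. Of these, $m(e)-I(e)$ are not reserved, and hence uncovered. Replace each edge of each of the $M$ matchings by such a strand, never using a strand twice. This gives the required layer.
\end{proof}

\begin{cor}\label{cor:crude}
If $4\mid q$ and $k\ge\lceil\frac M{q-1}\rceil+14$, then there is a $(q,k,M)$-layer of cost at most $8q^2k$.
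\end{cor}

\begin{proof}
Let $v=1$ and $p=k$, so that $K$ is the complete graph on $\{0,\dots,q-1\}$. Split the six edges inside each quadruple $\{4j,\dots,4j+3\}$ into three paths of length two. For every $Q$ in this quadruple and $0\le i<2j$ take also the path $i,Q,4j-1-i$. Viewing each path as a fan with one cherry, we get a pattern with no free edges and with $I(e)\le7$ for all $e$. Apply Lemma~\ref{lem:lift} with the constant weighting $m=\lceil\frac M{q-1}\rceil+14$, choosing the matchings from $\lceil\frac M{q-1}\rceil$ copies of a $1$-factorization of $K$. The cost is at most $15k\binom q2$.
\end{proof}

These layers alone would give Theorem~\ref{thm:main}'s lower bound up to $O(n)$. To reach the linear term we need better patterns.

\subsection{Patterns with few fans}

\begin{lem}\label{lem:pattern}
Let $u$ and $v>0$ be multiples of $8$ with $u=0$ or $u>v/2$. For arbitrarily large even $q$ there is a pattern on $K(q,v)$ with the following properties.
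\begin{itemize}
\item[{\rm (P1)}] The number of fans is $T=qv\left(\frac{q-1}4-\frac12\varphi(\frac uv)\right)$, and $4\mid T$.
\item[{\rm (P2)}] There is a weighting $\omega$ with all degrees equal to $u$, which is $1$ on the free edges and takes a common value in $[0,\frac12]$ on the two edges of each cherry.
\item[{\rm (P3)}] For each $b<q$ there are two fans $(e,V_b)$ and $(e,V_{b+1})$ with the same base.
\end{itemize}
\end{lem}

\begin{proof}
We first let certain vertices {\em point to} certain subsets of other classes. If $P$ points to $Z$, this uses up the edges between $P$ and $Z$, and no edge will be used twice. Then we obtain the fans by pairing up the vertices which point to the same set.

Some pairs of classes will be {\em special}, and they will form a graph whose maximum degree is bounded independently of $q$. Orient the other pairs of classes so that any two classes have at least three common in-neighbors. A random orientation does this with high probability for large $q$. If such a pair is oriented from $V_a$ to $V_b$, let all vertices of $V_a$ point to $V_b$. We also split each class as $V_a=L_a\cup R_a$, where $R_a=\emptyset$ except in Case~3.

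\medskip
\noindent{\bf Case 1} $u=0$

There are no special pairs and no free edges, and $\omega=0$.

\medskip
\noindent{\bf Case 2} $u\ge v$

Let $j=\lfloor u/v\rfloor$, so $jv\le u<2jv$. We need an oriented simple graph on the classes in which the pair (outdegree, indegree) is always $(jv,u-jv)$ or $(0,u)$. Take $u$ nodes of the first kind and $2jv-u$ of the second. The outdegrees and the indegrees both add up to $ujv$, so some directed multigraph, possibly with loops, has these degrees. Number its edges from $1$ to $ujv$ and take any $g>2ujv$. Replace each node $a$ by the nodes $(a,x)$, $x\in\ZZ_g$, and the $i$th edge $a\to a'$ by the edges $(a,x)\to(a',x+i)$. The result is an oriented simple graph with $q=2jvg$ nodes and $qu/2$ edges. These edges are the special pairs.

Distribute the $jv$ edges leaving a class of the first kind among its vertices, $j$ to each. If the edge $V_a\to V_b$ is given to $P$, let the vertices of $V_a\setminus\{P\}$ point to $V_b$. The edges between $P$ and $V_b$ stay free. The free edges form a $u$-regular graph, and we let $\omega$ be its indicator function.

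\medskip
\noindent{\bf Case 3} $v/2<u<v$

Let $|L_a|=u$ and $|R_a|=v-u$. The special pairs are $\{V_a,V_{a+1}\}$, with indices modulo $q$. For each even $b$,
\begin{itemize}
\item[--] the vertices of $R_{b-1}\cup R_{b+1}$ point to $L_b$,
\item[--] the vertices of $L_{b-1}$ point to $V_b$, and
\item[--] the vertices of $R_b$ point to $V_{b+1}$.
\end{itemize}
The free edges are those between $L_b$ and $L_{b+1}$ and those between $R_{b-1}$ and $R_b$, for even $b$. Let $\omega$ be $1$ on these, $\frac{2u-v}{(q-2)(v-u)}$ on the other edges inside $\bigcup R_a$, and $0$ elsewhere. All degrees are $u$, and the middle value is at most $\frac12$ for large $q$.

\medskip
Now we form the fans. In Case~3, pair the vertices pointing to $L_b$ by matching $R_{b-1}$ with $R_{b+1}$. In all cases, the vertices pointing to $V_b$ will be paired within $\bigcup L_a$ and within $\bigcup R_a$ separately. Then $\omega$ agrees on the two edges of each cherry, so (P2) holds.

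To secure (P3), choose for $b=1,\dots,q-1$ an edge $e_b$ inside $\bigcup L_a$, disjoint from $e_{b-1}$, whose ends point to both $V_b$ and $V_{b+1}$. Use it as a base for both classes. It remains to complete the pairings. Each of the two sets to be paired for $V_b$ has even size (in Case~2, because all indegrees are even). It contains at least three whole sets $L_a$, respectively $R_a$, and $|L_a|\ge8$. So even after removing $e_{b-1}$ and $e_b$, no class holds more than half of it. Hence it can be split into pairs of vertices from different classes.

Finally, $2T$ is the number of pairs $(P,Z)$ with $P$ pointing to $Z$. This falls short of $\binom q2v$ by $0$, by $\frac q2u$ and by $\frac q2(2u-v)$ in the three cases. Each of these numbers equals $qv\varphi(u/v)$ and is divisible by $8$, which proves (P1).
\end{proof}

\subsection{Decomposing a weighting into perfect matchings}

We identify a matching with its indicator function.

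\begin{thm}[Edmonds~\cite{Ed}]\label{thm:Ed}
Let $w$ be a nonnegative weighting of the edges of a graph of even order, with all degrees equal to $M$. If the edges leaving any vertex set of odd size have total weight at least $M$, then $w$ is a nonnegative real combination of perfect matchings.
\end{thm}

\begin{lem}\label{lem:factor}
Let $q\ge8$ be even, $N=qv$ and $p\ge p_0(q,v)$. Let $w$ be an integer weighting of $K(q,v)$ with all degrees equal to $M$ and with $5p/N\le w(e)\le p$ for every edge $e$. Then $w$ is a sum of $M$ perfect matchings.
\end{lem}

\begin{proof}
First we show that every integer weighting of constant degree is an integer combination of perfect matchings. (This is a simple case of Lov\'asz's description of the matching lattice~\cite{Lo}.) After subtracting a multiple of one perfect matching, all degrees are zero. Then the weighting is a sum of closed walks of even length whose edges are weighted alternately by $+1$ and $-1$. Given such a walk $x_1x_2x_3x_4x_5\dots$ of length at least six, take a common neighbor $y$ of $x_1,x_3,x_5$. The walk is the sum of the closed walks $x_1x_2x_3y$ and $x_3x_4x_5y$ and the shorter walk $x_1yx_5\dots$. A closed walk of length at most four gives zero or an alternating $4$-cycle. The latter is a difference of two perfect matchings, since $K$ still has a perfect matching after any four vertices are deleted.

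Let $\Pi$ be the set of perfect matchings of $K$. There are finitely many integer weightings of constant degree with values in $[0,|\Pi|]$. So there is an integer $C=C(q,v)\ge0$ such that each of them is an integer combination of perfect matchings with all coefficients at least $-C$.

Put $w':=w-C\sum_{\pi\in\Pi}\pi$. It has constant degree, say $M'$, and for large $p$ its values are in $[4p/N,p]$. Consider a set of $s$ vertices, $1\le s\le N/2$. If $sp\le M'$, then the weight leaving it is at least
$$s\bigl(M'-(s-1)p\bigr)=M'+(s-1)(M'-sp)\ge M'.$$
If $sp>M'$, we use that each of its vertices has at least $N-s-v\ge N/4$ neighbors outside, so the weight leaving it is at least $sp>M'$. By Theorem~\ref{thm:Ed} we can write $w'=\sum a_\pi\pi$ with $a_\pi\ge0$. The weighting $w'-\sum\lfloor a_\pi\rfloor\pi$ is one of the finitely many considered above. Hence $w$ is a nonnegative integer combination of perfect matchings, and their number is $M$.
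\end{proof}

\subsection{Cheap layers}

\begin{lem}\label{lem:fine}
For every $0<\theta<1$ there is a constant $C$ with the following property. If $\kappa\ge C$ is real, $M$ is even and $\theta\le M/\kappa\le1/\theta$, then there is a $(q,k,M)$-layer with $q$ even, $q\le C$ and $|k-\kappa|\le C$, whose cost is at most
$$qk\left(\frac{q-1}4-\frac12\varphi\Bigl(\frac M\kappa\Bigr)+\theta\right).$$
\end{lem}

\begin{proof}
Fix a multiple $v$ of $8$ with $v\ge16/\theta$. Let $p$ be the largest multiple of $4$ with $vp\le\kappa$, and put $k:=vp$ and $D:=M/p$. For large $\kappa$ we have $16\le vM/\kappa\le D\le2v/\theta$. Let $u$ be the multiple of $8$ in $(D-16,D-8]$, but replace it by $0$ if it is at most $v/2$. This replacement does not change $\varphi(u/v)$, so
\begin{equation}\label{eq:phi}
\varphi(u/v)\ge\varphi(M/\kappa)-\theta .
\end{equation}
For each of the finitely many possible values of $u$ fix a pattern from Lemma~\ref{lem:pattern} with $q\ge4/\theta+8$. In this proof ``bounded'' means bounded in terms of $\theta$.

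Let $\lambda:=\frac{D-u}{(q-1)v-u}$, so that $\frac8{qv}\le\lambda\le\frac12$. The weighting $m^*:=p\bigl((1-\lambda)\omega+\lambda\bigr)$ has all degrees equal to $pD=M$. It is $p$ on the free edges, and it takes a common value between $\frac{8p}{qv}$ and $\frac34p$ on the two edges of each cherry. We will change these common values by bounded amounts to get an integer weighting $m$ with
\begin{equation}\label{eq:deg}
\deg_m(P)=M+\deg_I(P)\quad\text{for all }P.
\end{equation}

Start by rounding the value on each cherry, with error at most $1$, so that it is odd for exactly one cherry in each fan. Call the result $m$. The errors $\rho(P):=M+\deg_I(P)-\deg_m(P)$ are bounded. They are all even, because $M$ and $p$ are even and a cherry contributes an even amount to the degree of its middle vertex. If there are $F$ free edges and the values on the cherries add up to $W$, then
$$\sum_P\rho(P)=qvM+2T-2pF-4W .$$
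This is divisible by $8$, since $8\mid v$, $4\mid T$, $4\mid p$ and $W\equiv T\pmod 2$. So by changing the value on one cherry by a bounded even number we achieve $\sum\rho(P)=0$, keeping all errors even.

Now let $Q$ and $Q'$ be two vertices in the same class or in consecutive classes. By (P3) there are cherries $PQP'$ and $PQ'P'$ with the same ends. Raising the value of the first by one and lowering that of the second by one moves two units of degree from $Q'$ to $Q$, and changes no other degree. A bounded number of such moves gives~\eqref{eq:deg}.

For large $p$ the weighting $m-I$ satisfies the assumptions of Lemma~\ref{lem:factor}, so it is a sum of $M$ perfect matchings. The other assumptions of Lemma~\ref{lem:lift} also hold for large $p$, and we get a $(q,k,M)$-layer of cost $p\sum_eI(e)=pT$. We are done by (P1) and~\eqref{eq:phi}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}: the lower bound}

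Fix a small $\theta>0$ and let $n\to\infty$. The constants in the $O$-terms are absolute, while the $o$-terms may depend on $\theta$.

We choose the layers one by one. Let $n_j$ be the number of vertices not used by the first $j-1$ layers, and $M_j$ the number of rows in those layers. Thus $n_1=n$ and $M_1=0$. Put $\kappa_j:=\sqrt{n_j}$ and $r_j:=M_j/\kappa_j$. As long as $n_j\ge n^{3/5}$ we proceed as follows.
\begin{itemize}
\item[--] If $\theta\le r_j\le1/\theta$, use Lemma~\ref{lem:fine} with $\kappa_j$ and $M_j$. Call this layer {\em fine}.
\item[--] Otherwise use Corollary~\ref{cor:crude} with $k_j=\lfloor\kappa_j\rfloor$ and $q_j=4\lceil r_j\rceil+4$. Call this layer {\em crude}.
\end{itemize}
All $q_j$ are even, hence so are all $M_j$.

Suppose that $M_j\le3\sqrt n$. Then a crude layer has at most $20\sqrt n$ vertices, and in both cases $q_jk_j=o(n_j)$. Therefore, uniformly in $j$,
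\begin{equation}\label{eq:step}
\kappa_j-\kappa_{j+1}=\frac{q_jk_j}{\kappa_j+\kappa_{j+1}}=\Bigl(\frac12+o(1)\Bigr)q_j .
\end{equation}
By induction it follows that throughout the process
\begin{equation}\label{eq:M}
M_j=(2+o(1))(\sqrt n-\kappa_j)\le3\sqrt n .
\end{equation}
The sequence $r_j$ is increasing. If $r_j<\theta$ then $M_j<\theta\sqrt n$ and $q_j\le8$, and if $r_j>1/\theta$ then $\kappa_j<3\theta\sqrt n$. Using~\eqref{eq:step} we see that the crude layers have $O(\theta\sqrt n)$ rows altogether. Hence the sum of $q_j^2k_j$ over the crude layers is $O(\theta n)$.

Let $J$ be the first index with $n_J<n^{3/5}$, so $n_J\sim n^{3/5}$. The last layer is taken from Corollary~\ref{cor:crude}, with $k_J=\lfloor n^{3/10}\rfloor$ and $q_J=4\lfloor n_J/(4k_J)\rfloor$. It satisfies $q_J\binom{k_J}2+\cost_J=O(n^{9/10})$.

Form the stack of these layers. Fewer than $4n^{3/10}$ vertices are left over. Choose a row of the first layer, and add the triple $xyz$ for every leftover vertex $z$ and every edge $xy$ of a matching assigned to this row. By Observation~\ref{obs:base} the resulting system $\FF$ is $\BB\CC\DD$-free. A leftover vertex receives arcs from all layers except the first one, so the deficiency grows only by $O(n^{4/5})$. Since $\sum_jM_jq_jk_j\le\sum_{j<J}q_jn_{j+1}$, equation~\eqref{eq:stack} gives
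$$\df(\FF)\le\sum_{j<J}a_j+o(n),\qquad\text{where}\quad a_j:=q_j\binom{k_j}2+\frac12q_jn_{j+1}+\cost_j .$$
Substituting $n_{j+1}=\kappa_j^2-q_jk_j$ we get
$$a_j=q_jk_j\left(\kappa_j+\frac{(k_j-\kappa_j)^2}{2k_j}-\frac{q_j+1}2\right)+\cost_j .$$
By concavity, $\int_{n_{j+1}}^{n_j}\sqrt x\,dx\ge\frac12q_jk_j(\kappa_j+\kappa_{j+1})$. So~\eqref{eq:step} yields
$$a_j-\int_{n_{j+1}}^{n_j}\sqrt x\,dx\le\cost_j-q_jk_j\left(\frac{q_j+2}4-o(q_j)\right).$$
The right-hand side is at most $8q_j^2k_j$ for a crude layer. For a fine layer it is at most $-q_jk_j\left(\frac34+\frac12\varphi(r_j)-2\theta\right)$. Summing up,
$$\df(\FF)\le\frac23n^{3/2}-\sum_{j\ \rm fine}q_jk_j\Bigl(\frac34+\frac12\varphi(r_j)\Bigr)+O(\theta n).$$

Put $t_j:=\kappa_j/\sqrt n$. For fine layers the intervals $[t_{j+1},t_j]$ have length $o(1)$, and they cover $[0,1]$ except for a set of measure $O(\theta)$. Also $q_jk_j=(2+o(1))\,nt_j(t_j-t_{j+1})$, and $r_j=2(1-t_j)/t_j+o(1)$ by~\eqref{eq:M}. So up to $O(\theta n)$ the last sum equals
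$$n\int_0^1\Bigl(\frac32t+\frac12f(t)\Bigr)dt=\Bigl(\frac34+\frac7{15}\Bigr)n .$$
As $\theta$ was arbitrary, the deficiency~\eqref{eq:goal} can be achieved. \qed

\section{Excluding $\BB$, $\CC$ and $\DD$: the upper bound}\label{sec:upper}

Throughout this section $n$ is large and $\FF$ is a $\BB\CC\DD$-free triple system on $n$ vertices, with bases and tips fixed. To prove that $\df(\FF)$ is at least~\eqref{eq:goal} we may assume that
\begin{equation}\label{eq:assume}
\df(\FF)=|S|+|U|\le\frac23n^{3/2}.
\end{equation}
The {\em tip set} of a base $xy$ is $Z(xy):=\{z:xyz\in\FF\}$. It is a clique in $U$. The tip set of an arc is that of the base of its triple. For a fixed $x$, the tip sets of the bases at $x$ partition the out-neighborhood of $x$.

\subsection{The core inequality}

Let $k(x):=\max\{\deg_U(x)+1,\,n^{1/10}\}$, and label the vertices so that $k(1)\le\dots\le k(n)$. Give each pair the {\em weight}
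$$\mu(xy):=\frac1{\max\{k(x),k(y)\}},$$
and write $\mu(G)$ for the total weight of a graph $G$. An arc $x\to z$ with tip set $Z$ satisfies $|Z|\le k(z)$, so its {\em surplus} $\frac1{|Z|}-\mu(xz)$ is nonnegative. Let $\Delta$ be the total surplus of all arcs, and put
$$\Gamma:=\sum_{i=1}^n\frac{(k(i)-\sqrt i)^2}{k(i)},\qquad E:=\sum_{i=1}^n\left|\frac1{k(i)}-\frac1{\sqrt i}\right| .$$

\begin{lem}\label{lem:core}
We have
\begin{equation}\label{eq:core}
2\,\df(\FF)\ge\frac43n^{3/2}-\frac32n+\Gamma+\Delta-\mu(S)-o(n).
\end{equation}
Moreover, $\Gamma+\Delta\le11n$, $\mu(S)\le9n$ and $E=o(\sqrt n)$.
\end{lem}

\begin{proof}
Let $A$ be the set of vertices with $\deg_U(x)+1<n^{1/10}$. A tip set meeting $A$ has fewer than $n^{1/10}$ elements, so at most $2n^{1/10}|S|$ arcs end in $A$. By~\eqref{eq:assume} we get $\binom{|A|}2=O(n^{8/5})$, that is, $|A|=O(n^{4/5})$. Hence
$$2|U|\ge\sum_ik(i)-n-O(n^{9/10}).$$
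The sum of $1/|Z|$ over all arcs is $2|S|$, and the total weight of all pairs is $\sum_i(i-1)/k(i)$. Therefore
$$2|S|=\sum_i\frac{i-1}{k(i)}-\mu(U)-\mu(S)+\Delta .$$
Here $\mu(U)\le\frac12\sum_x\deg_U(x)/k(x)\le n/2$ and $\sum_i1/k(i)\le n^{9/10}$. Since
$$\sum_i\Bigl(k(i)+\frac i{k(i)}\Bigr)=\Gamma+2\sum_i\sqrt i\ge\Gamma+\frac43n^{3/2},$$
inequality~\eqref{eq:core} follows.

By the Cauchy--Schwarz inequality,
$$E^2\le\Gamma\sum_i\frac1{i\,k(i)}\le\Gamma\,n^{-1/10}(1+\ln n).$$
The degree $\deg_S(x)$ is the sum of $1/|Z|$ over the arcs leaving $x$. So it is at most their total surplus plus $\sum_z1/k(z)$, and the latter sum is at most $2\sqrt n+E$. Thus
$$\mu(S)\le\sum_x\frac{\deg_S(x)}{k(x)}\le n^{-1/10}\Delta+(2\sqrt n+E)^2\le8n+o(\Gamma+\Delta).$$
On the other hand, \eqref{eq:assume} and~\eqref{eq:core} give $\Gamma+\Delta\le\mu(S)+2n$. These inequalities imply the remaining statements.
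\end{proof}

In view of~\eqref{eq:core}, the upper bound in Theorem~\ref{thm:main} will follow from
\begin{equation}\label{eq:target}
\mu(S)-\Delta\le\Bigl(\frac{14}{15}+O(\theta)\Bigr)n
\end{equation}
for every sufficiently small fixed $\theta>0$. As before, the constants in the $O$-terms are absolute and the $o$-terms may depend on $\theta$. We put $\tau:=\theta^4$ and $\eps:=\theta^8$.

\subsection{Typical vertices and good bases}

Call the vertex $i$ {\em typical} if $|k(i)-\sqrt i|\le\eps\sqrt n$. Any other vertex contributes at least $\frac12\eps^2\sqrt n$ to $\Gamma$, so all but $o(n)$ vertices are typical. To neglect small vertex sets $R$ we will use
\begin{equation}\label{eq:small}
\sum_{x\in R}\frac1{k(x)}\le2\sqrt{|R|}+o(\sqrt n),
\end{equation}
which holds because $E=o(\sqrt n)$.

Call a base {\em good} if the arcs of its triples have total surplus at most $\eps^3$, and {\em bad} otherwise. There are at most $11n/\eps^3$ bad bases. As no weight exceeds $n^{-1/10}$, their total weight is $o(n)$.

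\begin{lem}\label{lem:cap}
For every vertex $x$ and every $b\ge0$, the number of good bases $xy$ with $\max\{k(x),k(y)\}\ge b$ is at most
$$c(b):=2(\sqrt n-b)^++7\eps\sqrt n .$$
\end{lem}

\begin{proof}
We may assume that $b\le\sqrt n$. Let $Z$ be the tip set of such a base. Both $\sum_{z\in Z}\mu(xz)$ and $\sum_{z\in Z}\mu(yz)$ are at least $1-\eps$. It follows that $\sum_{z\in Z}1/k(z)\ge1-\eps$ and $|Z|\ge(1-\eps)b$. In particular, $Z$ is contained in $W:=\{z:k(z)\ge(1-\eps)b\}$. A typical $z\in W$ has $\sqrt z\ge b-2\eps\sqrt n$. So by~\eqref{eq:small} and $E=o(\sqrt n)$,
$$\sum_{z\in W}\frac1{k(z)}\le2(\sqrt n-b)+4\eps\sqrt n+o(\sqrt n).$$
The tip sets of the bases at $x$ are disjoint, and the lemma follows on dividing by $1-\eps$.
\end{proof}

\subsection{The structure of the uncovered pairs}

A {\em block} is a clique $B$ of $U$ which contains a typical vertex and satisfies $k(x)\le(1+\eps)|B|$ for all $x\in B$. Note that $k(x)\ge|B|$ for all $x\in B$. So $|B|\le2\sqrt n$, each vertex of $B$ has at most $\eps|B|$ $U$-neighbors outside $B$, and
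\begin{equation}\label{eq:size}
\bigl||B|-\sqrt i\,\bigr|\le3\eps\sqrt n\quad\text{for every typical }i\in B.
\end{equation}
Let $\PP$ be a maximal family of pairwise disjoint blocks.

\begin{lem}\label{lem:blocks}
The members of $\PP$ cover all but $O(\eps n)$ vertices.
\end{lem}

\begin{proof}
Let $R$ be the set of typical vertices lying in no block at all. Consider the tip set $Z$ of a good base. If $z\in Z$ has $k(z)>(1+\frac\eps3)|Z|$, then the arcs from this base to $z$ have surplus at least $\frac\eps{4|Z|}$. So there are at most $4\eps^2|Z|$ such vertices. The others form a block, provided that one of them is typical. Hence $|Z\cap R|\le4\eps^2|Z|$.

Every tip set meeting $R$ has at most $2\sqrt n$ elements. So the number of arcs ending in $R$ is at most $16\eps^2\sqrt n\,|S|+44n^{3/2}/\eps^3=O(\eps^2n^2)$. All but $O(n^{3/2})$ pairs inside $R$ are arcs, which gives $|R|=O(\eps n)$.

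Next, let $z$ be a vertex outside $\bigcup\PP$ which lies in some block $B'$. By maximality $B'$ shares a vertex $x$ with some $B\in\PP$. Then $|B\cup B'|\le k(x)\le(1+\eps)\min\{|B|,|B'|\}$, so $|B\cap B'|\ge(1-\eps)|B|$. Thus $z$ has at least $|B|/2$ $U$-neighbors in $B$. At most $\eps|B|^2$ edges of $U$ leave $B$, so at most $2\eps|B|$ vertices $z$ belong to $B$ in this way. Altogether there are at most $2\eps n$ of them.
\end{proof}

For distinct $B,B'\in\PP$ let $s(B,B')$ be the number of good bases between them, and let $\Delta(B,B')$ be the total surplus of the arcs between them, in both directions. Define their {\em gain} as
$$g(B,B'):=\frac{s(B,B')}{\max\{|B|,|B'|\}}-\Delta(B,B').$$
Each vertex is in at most $c(0)\le3\sqrt n$ good bases. By~\eqref{eq:small} and Lemma~\ref{lem:blocks}, the good bases with an end outside $\bigcup\PP$ have total weight $O(\sqrt\eps\,n)$. No base lies inside a block. Hence
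\begin{equation}\label{eq:gain}
\mu(S)-\Delta\le\sum_{\{B,B'\}\subseteq\PP}g(B,B')+O(\theta n).
\end{equation}

\subsection{The pairs between two blocks}

We show that, up to a small total error, any gain comes from an almost complete bipartite graph of good bases.

\begin{lem}\label{lem:pair}
There are numbers $\err(B,B')\ge0$, one for each unordered pair of members of $\PP$, with sum $O(\theta n)$ and with the following property. For distinct $B,B'\in\PP$ put $m:=\max\{|B|,|B'|\}$, $\ell:=(1-\eps)m$ and
$$h(a,a'):=aa'-(\ell-a)^+(\ell-a')^+ .$$
Then there are sets $X\subseteq B$ and $Y\subseteq B'$ such that
\begin{itemize}
\item[{\rm (G1)}] each vertex of $X$ is joined by good bases to all but at most $2\theta^3\sqrt n$ vertices of $Y$, and vice versa;
\item[{\rm (G2)}] $g(B,B')\le\err(B,B')+h(|X|,|Y|)^+/m$.
\end{itemize}
\end{lem}

\begin{proof}
Call a pair joining two members of $\PP$ {\em exceptional} if it is uncovered, or a bad base, or an arc $x\to z$ whose tip set has at most $2\tau k(z)$ elements. The pairs of the first kind have total weight at most $\eps n$, and those of the second kind $o(n)$. An arc of the third kind has surplus at least $(\frac1{2\tau}-1)\mu(xz)$, so these arcs have total weight at most $4\tau\Delta$. Thus the exceptional pairs have total weight $O(\tau n)$. Note also that every pair between $B$ and $B'$ has weight at least $\frac1{(1+\eps)m}$.

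For $x\in B$ let $d(x)$ be the number of arcs from $x$ to $B'$, and put $\bar d(x):=|B'|-d(x)$. Let $X_0:=\{x\in B:d(x)\le\tau|B'|\}$. Define $d(y)$, $\bar d(y)$ for $y\in B'$, and $Y_0\subseteq B'$, symmetrically.

Consider an arc $x\to z$ from $B$ to $B'$ with tip set $Z$. The closed $U$-neighborhood of $z$ contains $Z\cup B'$, and $Z$ misses at least $\bar d(x)$ vertices of $B'$. So
\begin{equation}\label{eq:Z}
|Z|\le k(z)-\bar d(x)\le d(x)+\eps|B'| .
\end{equation}
If $x\in X_0$, this shows that the arc is exceptional. By symmetry, every pair between $X_0$ and $Y_0$ is exceptional or a good base.

Suppose now that $x\notin X_0$. Then~\eqref{eq:Z} gives $|Z|\le(1+\tau)d(x)$. The number $\kappa:=\max\{k(x),k(z)\}$ lies between $m$ and $(1+\eps)m$, and $\kappa-k(z)\ge(\ell-|B'|)^+$. Using~\eqref{eq:Z} again, the surplus of the arc is
$$\frac{\kappa-|Z|}{\kappa|Z|}\ge(1-2\tau)\,\frac{\bar d(x)+(\ell-|B'|)^+}{m\,d(x)} .$$
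The same holds with the roles of the two blocks exchanged. Assume by symmetry that $|B'|=m$, and sum over the arcs. We obtain
\begin{equation}\label{eq:surplus}
\frac{m\,\Delta(B,B')}{1-2\tau}\ge\sum_{x\in B\setminus X_0}\bar d(x)+\sum_{y\in B'\setminus Y_0}\bar d(y)+|B'\setminus Y_0|\,(\ell-|B|)^+ .
\end{equation}
The two sums count each pair between $B\setminus X_0$ and $B'\setminus Y_0$ at least once, and twice if it is a base. They also count each base between $B$ and $B'$ with exactly one end in $X_0\cup Y_0$. So the right-hand side of~\eqref{eq:surplus} is at least
$$s(B,B')-|X_0||Y_0|+\bigl(m-|Y_0|\bigr)\bigl(\max\{|B|,\ell\}-|X_0|\bigr),$$
which is at least $s(B,B')-h(|X_0|,|Y_0|)$. It follows that
$$g(B,B')\le\frac{2\tau\,s(B,B')}m+\frac{h(|X_0|,|Y_0|)^+}m .$$

Let $X$ consist of those vertices of $X_0$ which form exceptional pairs with at most $\theta^3m$ vertices of $B'$, and define $Y\subseteq Y_0$ similarly. Then (G1) holds, as $m\le2\sqrt n$. On $[0,m]^2$ the function $h$ is Lipschitz with constant $m$ in each variable. Hence (G2) holds with
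$$\err(B,B'):=\frac{2\tau\,s(B,B')}m+|X_0\setminus X|+|Y_0\setminus Y| .$$
The first terms add up to at most $4\tau\mu(S)=O(\tau n)$. Each of the other two terms is at most $2\theta^{-3}$ times the weight of the exceptional pairs between $B$ and $B'$. So they add up to $O(\tau\theta^{-3}n)=O(\theta n)$.
\end{proof}

\subsection{The total gain of a block}

\begin{lem}\label{lem:sets}
Let $|B|=b$ and $0<c\le b$. Let $X_1,\dots,X_j$, $j\ge1$, be subsets of $B$ of size at most $c$, and let $y_1,\dots,y_j\in[0,c]$. If $\sum_{i:\,x\in X_i}y_i\le c$ for every $x\in B$, then
$$\sum_{i=1}^j\bigl(|X_i|+y_i-b\bigr)\le2c-b .$$
\end{lem}

\begin{proof}
If the sets have a common element, then $\sum y_i\le c$, and we are done since $\sum(|X_i|-b)\le c-b$. Otherwise $\sum(b-|X_i|)\ge b$. Since $\sum|X_i|y_i\le bc$, we get
$$b\sum_i\bigl(|X_i|+y_i-b\bigr)=\sum_i|X_i|y_i-\sum_i(b-|X_i|)(b-y_i)\le bc-b(b-c),$$
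as required.
\end{proof}

\begin{lem}\label{lem:one}
If $B\in\PP$ has size $b=t\sqrt n$, then
$$\sum_{B'\in\PP\setminus\{B\}}\bigl(g(B,B')-\err(B,B')\bigr)\le\bigl(f(t)+O(\theta)\bigr)\sqrt n .$$
\end{lem}

\begin{proof}
By Lemma~\ref{lem:cap} each vertex of $B$ is in at most $c(b)$ good bases, so
\begin{equation}\label{eq:sumS}
\sum_{B'}s(B,B')\le b\,c(b).
\end{equation}

\noindent{\bf Case 1} $t\le\frac23+\theta$

Since $g(B,B')\le s(B,B')/b$, the sum in the lemma is at most $c(b)=(2-2t+7\eps)\sqrt n$. In this range $2-2t\le f(t)+3\theta$.

\medskip
\noindent{\bf Case 2} $t>\frac23+\theta$

Put $c:=c(b)+2\theta^3\sqrt n$, so that $c\le(\frac23-\theta)\sqrt n$. By (G2) it suffices to bound the sum of $h(|X|,|Y|)/m$ over those $B'$ for which it is positive. Take such a $B'$. Then $X$ and $Y$ are non-empty. Each base between them has an end $x$ with $k(x)\ge b$. So (G1) and Lemma~\ref{lem:cap}, applied at a vertex of $X$ and at a vertex of $Y$, give $|X|,|Y|\le c$.

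On the other hand $\ell\ge b-2\eps\sqrt n\ge c+\theta\sqrt n$. Therefore $h(|X|,|Y|)=\ell(|X|+|Y|-\ell)$, and
\begin{equation}\label{eq:h}
\frac{h(|X|,|Y|)}m\le|X|+|Y|-b+2\eps\sqrt n .
\end{equation}
As $|X|+|Y|>\ell$, both sets have at least $\theta\sqrt n$ elements, and (G1) gives $s(B,B')\ge\frac12\theta^2n$. By~\eqref{eq:sumS} there are at most $4\theta^{-2}$ such blocks $B'$.

If there are none, we are done. Otherwise let $(X_i,Y_i)$ be their pairs of sets, and put $y_i:=|Y_i|-2\theta^3\sqrt n$. Each vertex of $X_i$ is joined to $Y_i$ by at least $y_i$ good bases, so Lemma~\ref{lem:sets} applies. By~\eqref{eq:h} our sum is at most
$$2c-b+4\theta^{-2}(2\theta^3+2\eps)\sqrt n=\bigl(4(1-t)^+-t+O(\theta)\bigr)\sqrt n .$$
Finally, $4(1-t)^+-t\le f(t)$ for $t\ge\frac23$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}: the end}

Every $B\in\PP$ satisfies $1\le(1+\eps)\sum_{i\in B}1/k(i)$. This shows that $|\PP|\le3\sqrt n$. The function $f$ is bounded, Lipschitz and non-increasing on $[0,\infty)$. So the same inequality, together with~\eqref{eq:small}, \eqref{eq:size} and $E=o(\sqrt n)$, gives
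$$\sum_{B\in\PP}f\Bigl(\frac{|B|}{\sqrt n}\Bigr)\le\sum_{i=1}^n\frac{f(\sqrt{i/n})}{\sqrt i}+O(\eps\sqrt n)\le2\sqrt n\int_0^1f(t)\,dt+O(\eps\sqrt n).$$
Now sum the inequality of Lemma~\ref{lem:one} over all $B\in\PP$. Each pair of blocks is counted twice, and we get
$$\sum_{\{B,B'\}\subseteq\PP}g(B,B')\le n\int_0^1f(t)\,dt+O(\theta n).$$
By~\eqref{eq:int} and~\eqref{eq:gain} this proves~\eqref{eq:target}. Then~\eqref{eq:core} shows that $\df(\FF)$ is at least~\eqref{eq:goal}. Together with Section~\ref{sec:lower} this completes the proof. \qed

\subsection{Proof of Theorem~\ref{thm:structure}}

The assumption on $|\FF|$ implies~\eqref{eq:assume}. Use the labeling and the family $\PP$ defined above, with $\theta$ small enough in terms of $\eta$. Then (a) holds by definition, and (b) follows from Lemma~\ref{lem:blocks} and~\eqref{eq:size}.

For (c) it suffices to show that there are at most $\eta n^2$ arcs $x\to z$ with $x>z$. At most $\frac12\eta n^2$ of them have $x-z\le\frac12\eta n$, and $o(n^2)$ have an end which is not typical. For the others $\sqrt x-\sqrt z\ge\frac14\eta\sqrt n$, so $k(x)-k(z)\ge\frac18\eta\sqrt n$. The surplus of such an arc is at least
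$$\frac1{k(z)}-\frac1{k(x)}\ge\frac\eta{32\sqrt n}.$$
Since $\Delta\le11n$, there are only $o(n^2)$ of them. \qed

\end{document}
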